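# A complete and decidable logic for the DIBI models of Markov categories

Claude

*Autonomous unpublished manuscript*

## 1. Background and results

DIBI, introduced by Bao, Docherty, Hsu and Silva [2], is a bunched logic for conditional independence (CI). It has a parallel conjunction ∗, a sequential conjunction written here as “;”, and dependence atoms S▷T. It is complete for abstract frames whose operations may be nondeterministic [2].

The main theorem of Gu, Bao, Hsu, Silva and Zanasi [1] says that the kernels of any Markov category form a DIBI frame. Thus DIBI is *sound* for these models. They leave two problems open:

- to find a term model and a sound and complete axiomatisation of the logic with atoms S▷T;
- to treat CI in copy-delete (CD) categories, where they report that their characterisation of CI fails.

I know of no earlier solution to either problem. The closest results I know are negative. BI is undecidable [5]. CI implication is undecidable for discrete random variables (Li [8], Kühne–Yashfe [9]) and for relations (Herrmann [7]).

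Our main theorem strengthens soundness to completeness and decidability. *Formulas* are built from dependence atoms, propositional letters, ⊤, ⊥ and I using ∧, ∨, ∗ and “;”. This includes the whole fragment for which [1] defines satisfaction.

**Theorem 1.** There is a Markov category **T** of string diagrams, with an assignment θ₀ of objects to variables, such that the following are equivalent for all formulas P and Q.

1. P ⊢ Q is derivable from the implication-free laws of DIBI, the axiom ⊤ ⊢ I, and the eight axiom schemes of §3.
2. P entails Q in the kernel frame of every Markov category.
3. P entails Q in the single frame Fr(**T**, θ₀).

These conditions are decidable. If P and Q contain no dependence atoms, the eight schemes are not needed.

The next theorem shows that two natural extensions of Theorem 1 fail. For disjoint sets of variables put

CI(X,Y|W) := (∅▷W) ; ((W▷X) ∗ (W▷Y)).

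**Theorem 2.**

(a) Let 𝒦 be any class of pairs (**C**, θ) in which every **C** is a Markov category with conditionals. Suppose 𝒦 contains BorelStoch with all variables real-valued. Then it is undecidable whether a conjunction of CI formulas entails a CI formula over 𝒦.

(b) If the implications of DIBI and their rules are added to the calculus, it is not complete for Markov categories.

The last theorem treats the second open problem and corrects a statement of [1].

**Theorem 3.**

(a) Every CD category has a kernel frame, equal to that of [1] in the Markov case, with the following property. A state on W∪X∪Y satisfies CI(X,Y|W) if and only if it factors as s(w)k(x|w)l(y|w).

(b) Let **C** be Markov. Consider the assertion that, for all θ and all states, possibly with further variables, CI(X,Y|W) holds exactly when the marginal on W∪X∪Y so factors. This assertion holds if and only if every state of **C** on a tensor product has a conditional.

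The arXiv text of [1] makes the assertion in (b) for all Markov categories and proves one direction. By (b), the other direction fails in Stoch, which has states without conditionals [3, §11].

I rely on the arXiv text of [1]. The abstract of its proceedings version announces models over categories with copy-discard structure. What I claim as new in (a) is therefore the CI property, not the mere existence of a frame.

## 2. Kernel frames

Fix a CD category **C** and a map θ from the countably infinite set of variables to its objects. Extend θ to finite sets by tensor product.

A *kernel* a consists of disjoint finite sets dom a and out a, and a morphism θ(dom a) → θ(out a). Put cod a = dom a ∪ out a. Copying the input turns a into an input-preserving morphism θ(dom a) → θ(cod a), as in [1], and discarding that copy recovers a. A *state* is a kernel with empty domain. A kernel is *total* if running it and discarding its output is the same as discarding its input. In a Markov category every kernel is total.

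Juxtaposition, as in s(w)k(x|w), means running the factors in order and copying variables as needed. Adjacent factors commute if neither reads an output of the other. A total factor can be deleted if its outputs are unread and discarded. A Markov category *has conditionals* if every f(x,y|a) can be written f(x|a)h(y|x,a).

The frame Fr(**C**, θ) consists of all kernels, with the following structure.

- The composite a⊙b is defined when cod a = dom b.
- The kernel a⊕b runs a and b on the union of their domains. It is defined when dom a ∩ dom b = cod a ∩ cod b, that is, when no output of either is a variable of the other.
- We put a ⊑ g if g = (a⊕id_S)⊙h for some S and some **total** h.
- The units are the total kernels.

The totality requirements are the only change from [1].

Letters denote arbitrary upward-closed sets of kernels. The symbols ⊤, ⊥, ∧, ∨ have their usual meaning, and I holds at the units. Further:

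- a ⊨ S▷T if some k ⊑ a has dom k = S and T ⊆ cod k;
- a ⊨ P∗Q if b⊕c ⊑ a for some b ⊨ P and c ⊨ Q;
- a ⊨ P;Q if a = b⊙c for some b ⊨ P and c ⊨ Q.

Entailment in a frame quantifies over all kernels and all interpretations of letters.

**Lemma 4.** Fr(**C**, θ) is a DIBI frame.

*Proof.* We check the conditions of [1,2]. The operation ⊙ is associative. A multiple ⊕ is defined exactly when it is defined pairwise, and its factors commute, so ⊕ is associative and commutative. Identities supply the required units. Total kernels are closed under both operations, so the units are upward closed.

*Reverse exchange.* Suppose (a₁⊙a₂)⊕(b₁⊙b₂) is defined. Then no output of an aᵢ is a variable of a bⱼ, or conversely. Commuting a₂ past b₁ shows that this kernel equals (a₁⊕b₁)⊙(a₂⊕b₂). This is the direction required in [2] and proved in [1].

In particular (a⊙h)⊕id_S = (a⊕id_S)⊙(h⊕id_S), so the reflexive relation ⊑ is transitive.

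*Up-closure of ⊙.* An extension ((a⊙b)⊕id_S)⊙h of a⊙b is the composite of a⊕id_S ⊒ a and (b⊕id_S)⊙h ⊒ b.

*Down-closure of ⊕.* If a = (a′⊕id_S)⊙h and b = (b′⊕id_T)⊙k with h, k total, and a⊕b is defined, then

a⊕b = (a′⊕b′⊕id_{S∪T})⊙(h⊕k) ⊒ a′⊕b′.

*Unit coherence.* For total e we have a⊙e ⊒ a and a⊕e = (a⊕id_{dom e})⊙(id_{cod a}⊕e) ⊒ a, whenever these are defined. ∎

By induction on formulas, satisfaction is preserved upwards along ⊑.

**Lemma 5.** If g ⊨ CI(X,Y|W), then W∪X∪Y ⊆ out g, and the marginal of g on W∪X∪Y is s(w)k(x|w)l(y|w), with the inputs of g discarded. The converse holds whenever g equals this marginal followed by a total kernel.

*Proof.* Unfolding the formula and using down-closure gives

g = s₀ h₀ k₀ l₀ h.  (1)

Here s₀ has empty domain and outputs a superset of W. The kernels k₀ and l₀ have domain W and output supersets of X and Y. The kernels h₀ and h are total. Discarding the other variables deletes h, then h₀, and leaves the stated form.

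Conversely, if g = (s⊕id)⊙((k⊕l⊕id)⊙h) with h total, this decomposition witnesses the formula. ∎

**Proof of Theorem 3.** Lemmas 4 and 5 give (a) and the “if” part of (b).

For “only if”, take a state p on A⊗B. Let θ(x) = θ(y) = A and θ(u) = B⊗B. Put g(x,y,u) = p(x,u₁)p(y,u₂). Its marginal on x,y is a product, so by assumption g ⊨ CI(x,y|∅), and (1) holds.

If u is an output of h, then g = p(x)p(y)h(u|x,y). Discarding y and u₂ gives a conditional for p. Otherwise (1) makes u independent of y or of x. Then p is a product, so it again has a conditional. ∎

Totality matters in (a). Among ℕ-valued matrices on finite sets (bag relations), every state is the all-ones state followed by a kernel with no outputs. If h could be arbitrary in the definition of ⊑, every state would satisfy every CI formula on its variables.

From now on all categories are Markov, and we identify I with ⊤.

## 3. The calculus

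Write ≡ for derivability in both directions. The *basic laws* are those of bounded distributive lattices together with the following.

- The operations ∗ and “;” are associative and monotone, and preserve ∨ and ⊥ in each argument.
- The operation ∗ is commutative.
- P∗⊤ ≡ P ≡ P;⊤, and P ⊢ ⊤;P.
- (P;Q)∗(R;S) ⊢ (P∗R);(Q∗S).

These are laws of DIBI with I ≡ ⊤, so they are sound by Lemma 4 and the soundness theorem of [2]. They yield P∗Q ⊢ P∧Q, P∗Q ⊢ P;Q and P;Q ⊢ P.

Define in_S := S▷∅ and av_S := ⊤;in_S. A kernel a satisfies in_S exactly when S ⊆ dom a. It satisfies av_S (“S is available”) exactly when S ⊆ cod a. The eight schemes are:

- **A1.** ⊤ ⊢ in_∅, and in_S ∧ in_T ≡ in_{S∪T}.
- **A2.** S▷T ⊢ av_T ∧ (S▷T′), if T′ ⊆ S∪T.
- **A3.** (S▷T) ∧ in_{x} ⊢ ⊥, if x ∈ T∖S.
- **A4.** in_S ∧ P ⊢ in_S ∗ P.
- **A5.** (P∧av_S);Q ≡ P;(in_S∧Q).
- **A6.** av_S ∗ av_S ⊢ in_S.
- **A7.** (S▷T);(S′▷T′) ⊢ S▷(T∪T′), if S′ ⊆ S∪T.
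- **A8.** (P∗(Q∧av_S));(S▷T) ⊢ P∗(Q;(S▷T)).

Some sound laws for atoms, including a form of A7, already appear in [2].

**Soundness.** A1 and A2 are immediate. A3 holds because an output of a subkernel of a is an output of a. A4 holds because a = id_S⊕a when S ⊆ dom a. A5 and A6 express the conditions under which ⊙ and ⊕ are defined.

For A7, the kernel has the form k h k′ h′, where k and k′ witness the two atoms. Since dom k′ ⊆ cod k, it equals (k k′) h h′.

For A8, the kernel has the form (a⊕b) h k h′ with dom k = S ⊆ cod b. It therefore equals (a⊕(b k)) h h′. ∎

We use the following consequences freely:

- in_S ⊢ av_S, and av_S∧av_T ≡ av_{S∪T};
- P∧av_S ≡ P;in_S, and hence av_S∧(P;Q) ≡ P;(Q∧av_S);
- in_S∧(P∗Q) ≡ (in_S∧P)∗Q, and in_S∧(P;Q) ≡ (in_S∧P);Q.

The first two lines follow from A1, A5 and the basic laws. The third uses in_S∧P ≡ in_S∗P and, for “;”, reverse exchange applied to (in_S;⊤)∗(P;Q). In particular, if one factor of P∗Q or P;Q entails av_S, so does the product.

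Call a formula Z *pure* if it is built from dependence atoms using ∗ and “;”. Let o(Z) be the union of the sets T in its atoms S▷T, so that Z ⊢ av_{o(Z)}. Define its free inputs by

- fr(S▷T) = S;
- fr(Z₁∗Z₂) = fr Z₁ ∪ fr Z₂;
- fr(Z₁;Z₂) = fr Z₁ ∪ (fr Z₂ ∖ o(Z₁)).

**Lemma 6.** If Z is pure and fr Z ⊆ Δ, then for all P and Q:

(i) in_Δ∧Z ⊢ Δ▷o(Z);

(ii) in_Δ∧(P;Z) ⊢ P∗Z;

(iii) (P∗(Q∧av_Δ));Z ⊢ P∗(Q;Z).

*Proof.* For (i), A4 gives (Δ▷∅);Z. Weaken every ∗ to “;” and apply A7 from left to right.

We prove (ii) and (iii) together by induction on Z. For an atom S▷T, (iii) follows from A8. For (ii), A8 and A7 give

(P∗in_S);(S▷T) ⊢ P∗(in_S;(S▷T)) ⊢ P∗(S▷T).

Now let Z be Z₁∗Z₂ or Z₁;Z₂. In both cases Z ⊢ Z₁;Z₂ and fr Z₂ ⊆ Δ′ := Δ∪o(Z₁). In the first case fr Z₂ ⊆ Δ.

For (ii), the hypothesis for Z₁ gives in_Δ∧((P∗Z₁);Z₂). If Z = Z₁∗Z₂, apply (ii) for Z₂. If Z = Z₁;Z₂, apply (iii) for Z₂, using in_Δ∧Z₁ ⊢ av_{Δ′}.

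For (iii), note that (Q∧av_Δ);Z₁ ⊢ av_{Δ′}. Applying (iii) for Z₁, then (iii) for Z₂, then A5 gives P∗(Q;(in_Δ∧(Z₁;Z₂))). If Z = Z₁;Z₂ we are done. Otherwise apply (ii) for Z₂. ∎

## 4. Typed terms and their slices

Fix a finite set N of *named* variables containing all variables of the sequent under consideration.

A *term* v has a type A_v → B_v, with A_v ⊆ B_v ⊆ N, and an underlying formula |v|. Terms are formed as follows.

- A leaf e has any type, and we put O_e = B_e∖A_e. It is either *rigid*, with |e| = S_e▷O_e for some S_e ⊆ A_e, or *soft*, with |e| = λ∧av_{O_e}, where the label λ is a letter or ⊤.
- The term l;r requires B_l = A_r and has type A_l → B_r.
- The term l∗r requires A_l = A_r = B_l∩B_r and has type A_l → B_l∪B_r.
- The term l∧r requires l and r to have the same type, and has that type.

The map |·| commutes with the three connectives.

**Lemma 7.** Given P without ∨ or ⊥, one can effectively derive P ⊢ ⊥ or find a term t: A → B with P ≡ in_A∧|t|.

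*Proof.* Attach initially empty sets A_v and B_v to every node v of the syntax tree of P, and conjoin in_{A_v}∧av_{B_v} at that node. Add variables, one forced addition at a time, until the following hold.

- At every node, A_v ⊆ B_v.
- At an atom S▷T, we have S ⊆ A_v and T ⊆ B_v.
- At v = l∧r, the three nodes carry the same sets.
- At v = l;r, we have A_v = A_l, B_l = A_r and B_r = B_v.
- At v = l∗r, we have A_v = A_l = A_r ⊇ B_l∩B_r and B_v ⊇ B_l∪B_r.

Each addition preserves ≡, by A1, A2, A5, A6 and the consequences listed in §3. The process stops because N is finite.

If T∖S meets A_v at some atom, then A3 gives P ⊢ ⊥.

Otherwise turn each atom S▷T ≡ S▷(T∖S) into a rigid leaf of type A_v → A_v∪T. Turn letters and ⊤ into soft leaves. After each atom and each ∗-node, append with “;” a soft ⊤-leaf that raises the codomain to B_v. This gives a term t. The annotated formula entails in_A∧|t|, because R∧av_S ⊢ R;av_S. In turn |t| ⊢ P. ∎

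Fix a term t: A → B. Its *events* are its leaves and its ∧-nodes. Let E_v be the set of events in the subterm v, including v itself if it is an event. Put O_e = ∅ for ∧-nodes, and O(H) = ⋃_{e∈H} O_e.

Let pre(v) be the union of the sets E_l over all subterms l;r with v inside r or equal to r. By induction,

O(E_v) = B_v∖A_v and A_v = A∪O(pre(v)).

For distinct events, write e′ ≺ e if e′ ∈ pre(e)∪E_e. This relation is acyclic.

A set H of events is *admissible* if:

(a) whenever e ∈ H is not a rigid leaf, H contains every e′ ≺ e;

(b) whenever e ∈ H is a rigid leaf, S_e ⊆ A∪O(H∩pre(e));

(c) whenever a node l∧r is not in H, the set H misses E_l or misses E_r.

For admissible H ⊆ K we define the *slice* τ_v(H,K). It is *empty* if K∖H misses E_v. Empty factors are omitted from products. Otherwise the slice is the following formula.

- For a leaf, τ_v = |v|.
- For v = l∗r it is τ_l∗τ_r, and for v = l;r it is τ_l;τ_r.
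- For v = l∧r we have v ∉ H by (a), and there are three cases.
  - If v ∉ K, take the slice of the unique side that K meets.
  - If v ∈ K and H misses E_v, take τ_l∧τ_r.
  - If v ∈ K and H meets a side, necessarily unique, take the slice of that side, or ⊤ if that slice is empty.

The slice depends only on H∩E_v and K∩E_v. Put

Δ_v(H,K) = A ∪ O(H) ∪ O(K∩pre(v)).

Nonempty slices have two properties.

**(F1)** τ_v(H,K) ⊢ av_X, where X = O(K∩E_v)∖O(H).

This follows by induction on v, using O(E_l) = O(E_r) at ∧-nodes.

**(F2)** If (K∖H)∩E_v consists of rigid leaves, then τ_v(H,K) is pure, has one atom for each of these leaves, and has its free inputs in Δ_v(H,K).

Indeed, any ∧-node within v whose events meet K∖H lies outside K, so no conjunction or ⊤ is produced. Let e be one of the leaves and let y ∈ S_e∖A. By (b), y ∈ O_{e′} for some e′ ∈ K∩pre(e). Either e′ ∈ H∪pre(v), or the atom of e′ precedes that of e across a “;” in the slice. In the first case y ∈ Δ_v(H,K). In the second, this occurrence of y is not free.

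The next lemma is in the spirit of Gischer's completeness theorem for pomsets [6]. The extra work concerns conjunctions, and rigid leaves that move against the order of the term.

**Lemma 8.** Let all sets below be admissible. Suppose τ_v(H,K) is nonempty, and put Δ = Δ_v(H,K).

(S) If H ⊆ J ⊆ K, then in_Δ∧τ_v(H,K) ⊢ τ_v(H,J);τ_v(J,K).

(P) If H = J₁∩J₂ and K = J₁∪J₂, then in_Δ∧τ_v(H,K) ⊢ τ_v(H,J₁)∗τ_v(H,J₂).

*Proof.* Use induction on v. If one factor on the right is empty, the other is τ_v(H,K) and there is nothing to prove. This covers leaves. So assume both factors are nonempty. Write L₁, L₂ for the corresponding two slices of l, and R₁, R₂ for those of r.

*Case v = l∗r.* Distribute in_Δ and apply the induction hypothesis to each nonempty side. For (P), rearrange the factors. For (S), replace empty factors by ⊤ and use reverse exchange.

*Case v = l∧r.* For (P), if v ∈ J₁ then E_v ⊆ J₁, and the second factor would be empty. So v ∉ J₁, and likewise v ∉ J₂. Hence K meets only one side, and the induction hypothesis for that side is the claim.

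For (S), similarly v ∉ J. So J meets exactly one side, say l. If v ∉ K, all three slices are slices of l. If v ∈ K, then τ_v(H,K) ⊢ τ_l(H,K) and τ_v(H,J) = L₁, while τ_v(J,K) is L₂, or ⊤ if L₂ is empty. In either case the induction hypothesis for l gives the claim.

*Case v = l;r.* We have Δ_l(H,K) = Δ and Δ_r(H,K) = Δ∪O(K∩E_l). By (F1) and A5, the induction hypothesis applies on both sides. We keep the conjunct in_Δ throughout.

For (S), we obtain L₁;L₂;R₁;R₂ and want L₁;R₁;L₂;R₂. We may assume that L₂ and R₁ are nonempty. Then J does not contain E_l, so by (a) the set J∩E_r consists of rigid leaves. By (F2), R₁ is pure with free inputs in Δ′ = Δ∪O(J∩E_l).

By (F1) and A5, we may conjoin in_{Δ′} to L₂;R₁. (If L₁ is empty, then Δ′ = Δ.) Lemma 6(ii) now gives

in_{Δ′}∧(L₂;R₁) ⊢ L₂∗R₁ ⊢ R₁;L₂.

For (P), we obtain (L₁∗L₂);(R₁∗R₂) and want (L₁;R₁)∗(L₂;R₂). If L₁ and L₂ are both empty, we are done. By symmetry assume that L₁ is nonempty, and weaken to (L₁∗L₂);R₁;R₂. The set J₂ does not contain E_l. So R₂ is empty, or pure with free inputs in Δ∪O(J₂∩E_l).

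If L₂ is empty, this set equals Δ, and Lemma 6(ii) turns (L₁;R₁);R₂ into (L₁;R₁)∗R₂.

If L₂ is nonempty, then R₁ is likewise empty or pure. By (F1), in_Δ∧Lⱼ ⊢ av_{fr Rⱼ} for each nonempty Rⱼ. Lemma 6(iii) moves R₁ next to L₁, and then R₂ next to L₂. ∎

Put Φ(H,K) = in_{A∪O(H)} ∧ τ_t(H,K), reading an empty slice as ⊤. Under the respective hypotheses of Lemma 8, that lemma, (F1) and A5 give

Φ(H,K) ⊢ Φ(H,J);Φ(J,K), and hence Φ(H,K) ⊢ Φ(H,J),  (2)

Φ(H,K) ⊢ Φ(H,J₁)∗Φ(H,J₂).  (3)

Also Φ(∅,E_t) = in_A∧|t|.

## 5. The term model

### The category

We use the following description of free Markov categories, due to Fritz and Liang [4]. A morphism is an isomorphism class of finite acyclic diagrams of labelled boxes and wires. Every wire has exactly one source, which is an input of the diagram or an output port of a box. A wire may be read any number of times. Every box has a directed path to an output of the diagram. Composition glues diagrams and then removes the boxes with no such path.

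Take one generating object o and the following generating morphisms:

- a *plain* generator o^m → o^n for all m ≥ 0 and n ≥ 1;
- a *join* generator o^j⊗o^k⊗o^m → o for all j,k,m ≥ 1. Its first j ports are called *left* and its next k ports *right*.

Let **T** consist of the diagrams in which every join box satisfies the following condition:

> Either no left port reads an input wire of the diagram, or no right port does.

Gluing never turns a box output into an input wire. So this condition is preserved by composition and tensor product. Diagrams without boxes satisfy it. Hence **T** is a Markov category.

Choose θ₀ with values among the objects o^n, n ≥ 1, taking each of these values infinitely often.

### The generic kernel of a term

Given t: A → B, choose distinct variables outside N: a variable z with θ₀(z) = o, and for each event e a variable u_e with θ₀(u_e) = o^{1+|O_e|}.

Define a kernel g with domain A∪{z}, whose outputs are B∖A and all the u_e. Its boxes are as follows.

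- For each y ∈ B∖A there are two plain boxes. The first has no inputs and produces a wire w_y. The second reads w_y and produces the wires of y.
- For each event e there is a box β_e producing one wire m_e. It reads the wires of O_e.
  - If e is rigid, it also reads the wires of S_e.
  - Otherwise it also reads z and every m_{e′} with e′ ≺ e.

If e = l∧r, then β_e is a join box. Its left ports read the m_{e′} with e′ ∈ E_l, and its right ports those with e′ ∈ E_r. All other boxes are plain.

The variable u_e carries m_e and the wires w_y for y ∈ O_e. Thus every wire is carried by some variable. Only the wires w_y can be carried by more than one variable.

Interpret a letter p as the set of kernels having a subkernel whose only output outside N is u_e, for some leaf e labelled p. This set is upward closed.

**Lemma 9.** g ⊨ in_A∧|t|.

*Proof.* For a subterm v, let g_v have domain A_v∪{z}∪{u_e : e ∈ pre(v)}. Its outputs are B_v∖A_v and the u_e with e ∈ E_v. Its boxes are those associated above with these outputs. It lies in **T**, and g_t = g. We show by induction that g_v ⊨ |v|.

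For a soft leaf this is immediate. For a rigid leaf e, the boxes of g_e read no inputs other than S_e, so they form a subkernel witnessing S_e▷O_e. Moreover g_{l;r} = g_l⊙g_r and g_{l∗r} = g_l⊕g_r.

Let v = l∧r. Then g_v = g_l⊙h, where h consists of the boxes β_e with e ∈ E_r∪{v}. Each wire w_y that h must output can be copied from its input, since O(E_r) = O(E_l). The right ports of every join box of h read wires produced inside h. So h lies in **T** and g_l ⊑ g_v. Symmetrically g_r ⊑ g_v. Hence g_v ⊨ |l|∧|r|. ∎

Call D a *cut* if g = f⊙f′ in **T** with cod f = D. Put H_D = {e : u_e ∈ D}.

**Lemma 10.** If D is a cut, then H = H_D is admissible and D∩N = A∪O(H).

*Proof.* Since f′ preserves its inputs, gluing f to f′ removes no box. Call a wire of g *early* if it belongs to f. An early wire can reach the output of g only through the interface D. As every wire is carried by some variable, a wire is early exactly when a variable in D carries it. Moreover, a box with an early output belongs to f, so it reads only early wires. In particular, β_e belongs to f exactly when e ∈ H.

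If e ∈ H, then β_e reads O_e, so O_e ⊆ D. Conversely, if y ∈ (D∩N)∖A, then w_y is early. It is therefore carried by some u_e ∈ D, and y ∈ O(H). Thus D∩N = A∪O(H).

Condition (a) follows from the wires that β_e reads.

For (c), let e = l∧r lie outside H, so that β_e belongs to f′. If H met both E_l and E_r, a left port and a right port of β_e would read inputs of f′. This is impossible in **T**.

For (b), let e ∈ H be rigid and let y ∈ S_e∖A. Since β_e reads y, we have y ∈ D. So y ∈ O_{e′} for some leaf e′ ∈ H, and e′ ≠ e. Let v be the smallest subterm containing e and e′, with sides l and r. Then y ∈ B_l∩B_r. Also y ∉ A_{e′}, so y ∉ A_v.

- The typing rule excludes v = l∗r.
- If v = l;r, then y ∈ B_l = A_r, so e′ is not in r. Hence e′ ∈ pre(e).
- If v = l∧r, then (c) gives v ∈ H, and (a) gives pre(e) ⊆ H. Also y ∈ A_e∖A ⊆ O(pre(e)).

In both possible cases y ∈ O(H∩pre(e)). ∎

**Lemma 11.** Suppose g = f⊙a⊙f′ in **T**. Put H = H_{dom a} and K = H_{cod a}. If a ⊨ R and the variables of R lie in N, then Φ(H,K) ⊢ R.

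*Proof.* First let k ⊑ a be any subkernel. Then k⊕id_{dom a} is again a middle factor of g, between the cuts dom a and dom a ∪ out k. Let J be the event set of the latter cut. By (2), Φ(H,K) ⊢ Φ(H,J).

Now use induction on R. The cases ⊤, ⊥, ∧ and ∨ are immediate. The case “;” follows from Lemma 10 and (2).

*R = R₁∗R₂.* Take witnesses b₁⊕b₂ ⊑ a. The subkernels b₁, b₂ and b₁⊕b₂ give admissible sets J₁, J₂ and J₁∪J₂. The outputs of b₁ and b₂ are disjoint, so J₁∩J₂ = H. Apply the induction hypothesis to each bⱼ⊕id_{dom a}, and then (3).

*R = p.* The witnessing subkernel gives J = H∪{e}, where e is a leaf labelled p. No ∧-node containing e lies in J, by (a). Hence τ_t(H,J) = |e|, which entails p.

*R = S▷T.* Let k witness the atom, so that S ⊆ (dom a)∩N = A∪O(H). For e ∈ J∖H, the box β_e belongs to k. Any wire it reads that is early for the cut dom a must be carried by a variable of S.

The wire of z is early and is carried only by z, which is not in S. So every such e is rigid. For the same reason S_e∩dom a ⊆ S.

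By (F2), τ_t(H,J) is therefore empty, or pure with free inputs in S. Lemma 6(i) gives Φ(H,J) ⊢ S▷O(J∖H); in the empty case this formula is just in_S. By Lemma 10, the named outputs of k lie in O(J∖H). So T ⊆ S∪O(J∖H), and A2 completes the proof. ∎

### Proof of Theorem 1

Soundness gives 1 ⇒ 2, and 2 ⇒ 3 is trivial.

For 3 ⇒ 1, distribute to write P as a finite, possibly empty, disjunction of formulas without ∨ or ⊥. It suffices to treat one disjunct. By Lemma 7 we may assume that it is in_A∧|t|. Lemma 9 and condition 3 give g ⊨ Q. Lemma 11 with a = g then gives

in_A∧|t| = Φ(∅,E_t) ⊢ Q.

This also shows that in_A∧|t| ⊢ Q holds exactly when g ⊨ Q. Evaluating Q at g involves only iterated factors and subkernels of g. Their variables and box labels are among those of g, and they have no more boxes than g. There are finitely many such diagrams, and they can be listed and compared. So derivability is decidable.

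Finally, replace each atom S▷T by ⊤ if T ⊆ S, and by ⊥ otherwise. Every instance of A1–A8 then follows from the basic laws. Applying this substitution to a derivation proves the last assertion. ∎

## 6. Proof of Theorem 2

### (a) Categories with conditionals

We encode a group presentation by a Dowling-type configuration, an idea used for discrete variables by Kühne and Yashfe [9]. The argument here uses neither entropy nor functional dependence, so it works in every Markov category with conditionals.

Fix a finitely presented group G with undecidable word problem (Novikov–Boone). Given a word, compute a finite set Σ with distinct symbols 1 and ω, and a set of relations αβ = γ between its elements, such that:

- the relations include 1α = α and α1 = α for all α ∈ Σ;
- they present G as a semigroup;
- ω represents the given word.

To do this, start from a monoid presentation and name all prefixes of the words involved.

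Use variables a₁, a₂, a₃, and b_{ij}^α for distinct i,j ∈ {1,2,3} and α ∈ Σ. Let V be the set of all these variables and B the set of b-variables. Write X ⊥ Y | W for CI(X,Y|W), omitting W when it is empty. The premises are CI(V,∅|∅) and the following.

**H1.** aᵢ ⊥ b_{ij}^α and aⱼ ⊥ b_{ij}^α.

**H2.** For each relation αβ = γ and distinct i,j,k, with b = b_{ij}^α, b′ = b_{jk}^β and b″ = b_{ik}^γ:

- aᵢ ⊥ b b′ b″;
- aⱼ ⊥ b′ b″ | aᵢ b;
- a_k ⊥ aᵢ b b″ | aⱼ b′;
- a_k ⊥ b b′ | aᵢ b″.

**H3.** b_{13}^ω ⊥ b_{13}^1 | a₁a₃.

The conclusion is a₁ ⊥ b_{13}^ω b_{13}^1. We show that the entailment holds over 𝒦 if and only if ω = 1 in G.

**Suppose ω ≠ 1.** The group G acts on the right on the compact abelian group M = (ℤ/2)^G by (aα)(x) = a(αx). Let the aᵢ be independent and Haar distributed, and put b_{ij}^α = aⱼ − aᵢα.

The pairs in H1 are Haar distributed on M². In H2, the triple (aᵢ,b,b′) is Haar distributed on M³ and b″ = b′ + bβ, which gives the first statement. In the remaining statements of H2 and H3, the left-hand variable is a function of the conditioning variables.

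However, b_{13}^1 − b_{13}^ω = a₁ω − a₁. Its coordinate at the identity of G is a fair bit determined by a₁. So the conclusion fails.

The space M is Borel isomorphic to ℝ, and BorelStoch has conditionals. By Lemma 5, this is a countermodel in 𝒦.

**Suppose ω = 1.** Let g satisfy the premises in a category with conditionals. Identify morphisms that become equal after tensoring with the discard map of θ(dom g). This is a monoidal congruence, and the quotient is again Markov with conditionals.

By Lemma 5, the marginal of g on V is a state p with the inputs of g discarded. In the quotient, p has all the factorisations expressed by H1–H3. By the converse in Lemma 5, it suffices to prove there that p has the factorisation expressed by the conclusion. We use the standard fact that a factorisation for X ⊥ Y | W gives p(w,x,y) = p(w,y)p(x|w), for any choice of the conditional p(x|w) [3,10].

*Step 1: composing conditionals.* An *arrow* i → j is a morphism φ(aⱼ|aᵢ,B) such that discarding the source variable in the state p(B)p(aᵢ)φ leaves p(B)p(aⱼ). When i = j, use a fresh copy of the variable for the target. Identify two arrows when these joint states agree.

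Compose arrows from left to right, sharing B. Composition is associative and clearly respects the identification in its first argument. It does so in the second argument because conditionals let us write

p(B)p(aᵢ)φ(aⱼ|aᵢ,B) = p(B)p(aⱼ)φ†(aᵢ|aⱼ,B).

Put α_{ij} = p(aⱼ|aᵢ,b), where b = b_{ij}^α. By H1, p(b)p(aᵢ)α_{ij} = p(aᵢ,aⱼ,b), and discarding aᵢ leaves p(b)p(aⱼ). Appending a conditional of the rest of B given b shows that α_{ij} is an arrow.

For a relation αβ = γ, let c = (b,b′,b″) be as in H2. The first three statements of H2 give

p(c)p(aᵢ) p(aⱼ|aᵢ,b) p(a_k|aⱼ,b′) = p(aᵢ,aⱼ,a_k,c).

The first and fourth give p(c)p(aᵢ)p(a_k|aᵢ,b″) = p(aᵢ,a_k,c). Discard aⱼ in the former equation, and append a conditional of the rest of B given c to both. This yields

α_{ij}β_{jk} = γ_{ik}.

*Step 2: using the presentation.* Put ρ(α) = α₁₂1₂₁. For a relation αβ = γ,

ρ(α)ρ(β) = α₁₂1₂₁β₁₃1₃₂1₂₁ = α₁₂β₂₃1₃₂1₂₁ = γ₁₃1₃₂1₂₁ = ρ(γ).

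Hence ρ(ω) = ρ(1). Composing with 1₁₃ gives ω₁₃ = 1₁₃.

*Step 3: deriving independence.* Now write a = (a₁,a₃), b = b_{13}^ω and b′ = b_{13}^1. Put

k(a|b) = p(a₁)ω₁₃(a₃|a₁,b) and k′(a|b′) = p(a₁)1₁₃(a₃|a₁,b′).

By H1 these are conditionals of p. Step 2 gives p(b,b′)k(ã|b) = p(b,b′)k′(ã|b′), where ã is a fresh variable of the same type as a. Appending p(a|b,b′) defines a state

q = p(a,b,b′)k(ã|b) = p(a,b,b′)k′(ã|b′).

By H3, p(a,b,b′) = p(a)l(b|a)l′(b′|a). The first expression for q gives q = q(a,ã,b)l′(b′|a). The second gives q(a,ã,b) = q(a,ã)l(b|a). Therefore

q = q(a,ã) l(b|a) l′(b′|a).  (4)

The marginal q(a,ã,b) = p(b)k(a|b)k(ã|b) is symmetric in a and ã. So q(a,ã) is symmetric, and q(a,ã)l(b|a) = q(a,ã)l(b|ã). The same argument applies to l′. Substituting both equations in (4) shows that q is symmetric in a and ã.

Discarding one of a and ã now gives p(a,b,b′) = p(b,b′)k(a|b). Discarding a₃ gives p(a₁,b,b′) = p(a₁)p(b,b′), as required. ∎

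### (b) Implications

We use the following clauses from [2].

- a ⊨ P→Q if every a′ ⊒ a that satisfies P also satisfies Q.
- a ⊨ P−∗Q if every defined a⊕b with b ⊨ P satisfies Q.
- a ⊨ P⊸Q if every defined a′⊙b with a′ ⊒ a and b ⊨ P satisfies Q.

Consider the sequent

(p −∗ r) → r ⊢ r ∨ ((p ⊸ ⊥) → ⊥).  (5)

Suppose a satisfies the left side but not r. Every extension of a that fails r also fails p −∗ r. So there are kernels b₁, b₂, … satisfying p such that each a⊕b₁⊕⋯⊕bₙ is defined and fails r. Their output sets are pairwise disjoint.

For any kernel c, some bₙ therefore has no output in the finite set cod c. Then (c⊕id_{dom bₙ∖cod c})⊙(bₙ⊕id_{cod c}) is defined, so c fails p ⊸ ⊥. Thus (5) is valid in every Markov frame.

On the other hand, every Heyting algebra satisfies the extended calculus. Interpret ∗ and “;” as ∧, all implications as →, and dependence atoms as at the end of §5. Then (5) becomes

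(p→r)→r ⊢ r ∨ ¬¬p.

This fails at the root of the three-point Kripke model with two maximal points, one forcing only p and the other forcing only r. Hence (5) is not derivable. ∎

Whether the language with implications has some other complete axiomatisation is not settled here.
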